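\documentclass[a4paper,10pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{metathm}{Metatheorem}
\renewcommand{\themetathm}{\Alph{metathm}}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\HH}{\mathbf{H}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\wt}{\widetilde}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}

\begin{document}

\title{Realisation and thin walls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Hensel, Osajda and Przytycki that finite groups of mapping classes of punctured surfaces and of handlebodies, and finite subgroups of $\Out(F_n)$, preserve a system of arcs, discs or spheres with simply connected complementary pieces. The system is found in one step. For a suitable invariant length, it consists of those objects whose lifts to the universal cover are not homologous to a sum of shorter ones. They are disjoint by the four-point inequality for ultrametrics, and they fill because they span homology.
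\end{abstract}

\maketitle

\section{Introduction}

The \emph{Nielsen Realisation Problem} is to choose representatives for a finite group of mapping classes so that they compose correctly. It was solved by Kerckhoff. We will be concerned with the punctured case of his theorem.

\begin{thm}[\cite{Ker}]\label{thm:surface}
Suppose that $X$ is a connected oriented surface of finite type, with at least one puncture and with $\chi(X)<0$. Every finite subgroup of $\Map(X)$ is realised by isometries of a complete hyperbolic metric on $X$.
\end{thm}

Kerckhoff minimises the length of an invariant family of curves over Teichm\"uller space, and needs a convexity theorem to see that the minimum is unique. A recent extension to cluster modular groups \cite{Ish} follows the same plan. There is an analogue for handlebodies \cite{Zim79}, and the following one for free groups.

\begin{thm}[\cite{Zim81,Cul,Khr}]\label{thm:graph}
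For $n\geq 2$, every finite subgroup of $\Out(F_n)$ is realised by automorphisms of a finite graph with fundamental group $F_n$.
\end{thm}

The original proofs rest on the structure of virtually free groups \cite{KPS}, and so on Stallings' theorem on ends.

Hensel, Osajda and Przytycki derived all three results from one combinatorial statement. A clique of arcs is \emph{filling}, and a clique of discs or spheres is \emph{simple}, if disjoint representatives cut the manifold into simply connected pieces. To \emph{fix} a clique is to preserve it as a set.

\begin{metathm}[\cite{HOP}]\label{met}
Consider the arc graph of a surface as in Theorem~\ref{thm:surface} (resp.\ the disc graph of a handlebody of genus $\geq 2$, the sphere graph of a doubled handlebody of rank $n\geq 2$). Every finite subgroup $H$ of the mapping class group (resp.\ the handlebody group, $\Out(F_n)$) fixes a filling (resp.\ simple) clique in this graph.
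\end{metathm}

Their proof has two stages. They first obtain some fixed clique, by constructing invariant dismantlable subgraphs and applying a fixed point theorem of Polat. They then enlarge it, in a different way in each case. For arcs they use a convex set of twist parameters, for discs a case of Nielsen realisation for closed surfaces, and for spheres an induction on rank with a second dismantling argument.

In this article we prove Metatheorem~\ref{met} by writing down the final clique directly. We refer to arcs, discs and spheres as \emph{walls}. Give the walls in the universal cover an invariant length, and call a wall \emph{thin} if its mod $2$ homology class is not a sum of classes of shorter walls. Thin walls span homology, and this forces them to fill. Two crossing walls can be cut and reglued in two ways. If both ways decrease the total length, then the two walls cannot both be thin. So all we need is an invariant length that strictly decreases under these surgeries. For arcs and discs we take an arbitrary hyperbolic metric and sum the lengths over $H$. No metric realising $H$ is needed, because the surgery inequality holds for each summand separately. For spheres we count crossings.

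Besides basic topology and hyperbolic geometry, the proof uses Dehn's lemma and the description of spheres by partitions of ends (Theorem~\ref{thm:dictionary}). Neither involves a finite group. We do not treat the results of \cite{HOP} on contractibility of fixed point sets.

\medskip

Several of the ingredients are borrowed. Sums of lengths over an $H$--orbit appear in \cite{Ker}. Thin objects, and the term, come from the work of Dicks and Dunwoody on cuts in graphs \cite[Ch~II]{DD}. Bowditch and Dunwoody \cite{Bow} obtained nested generating sets of cuts from Bergman's norm \cite{Ber}; see the account of Dicks \cite{Dic}, which is the closest precedent for our scheme. Nested generating sets of cycles in planar graphs were found by Hamann \cite{Ham}. Successive choices of shortest curves or least area discs go back to Maskit \cite{Mas} and Meeks--Yau \cite{MY}, where the group is already given as acting on the manifold. The crossing inequality of Lemma~\ref{lem:corners} is due to Dunwoody and Kr\"on \cite{DK,Kro}.

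For spheres, our argument is thus a variant of the theory of structure trees, and should be compared with the short treatments in \cite{Dic,DW,Kro}. By working with the ends of a free group we can use a single integer valued length, whose finiteness properties are read off from a tree. This replaces both the well-ordering of Bergman's norm and the selection of cuts one size at a time. Our main contribution is the observation that one such argument also handles arcs and discs, for a group that acts only up to isotopy.

\subsection*{Organisation}
Section~\ref{sec:thin} contains the part of the proof common to the three cases. We prove Metatheorem~\ref{met} for arcs in Section~\ref{sec:arcs}, for discs in Section~\ref{sec:discs} and for spheres in Section~\ref{sec:spheres}. At the end of Sections~\ref{sec:arcs} and~\ref{sec:spheres} we recall how Theorems~\ref{thm:surface} and~\ref{thm:graph} follow. For the deduction of the realisation theorem for handlebodies, see \cite{HOP}.

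\section{Thin walls}\label{sec:thin}

In this section we give a criterion for disjointness (Lemma~\ref{lem:four}) and a criterion for filling (Lemma~\ref{lem:fill}). All homology has coefficients in $\Z/2$ unless indicated.

\subsection{Thin objects}
Let a group $G$ act on a set $\cO$ of \emph{objects}, and linearly on a vector space $V$ over $\Z/2$. Suppose that each object $a$ has a \emph{class} $[a]\in V$, that $a\mapsto[a]$ is equivariant, and that the classes span $V$.

\begin{defin}
A \emph{length} is a $G$--invariant function $\ell\colon\cO\to[0,\infty)$ that takes only finitely many values in each bounded interval. An object $a$ is \emph{thin} if $[a]$ is not in the span of the classes of the objects $c$ with $\ell(c)<\ell(a)$.
\end{defin}

\begin{lem}\label{lem:span}
The set of thin objects is $G$--invariant, and their classes span $V$.
\end{lem}

\begin{proof}
Invariance is clear. By induction on $\ell(a)$, every class $[a]$ is a sum of classes of thin objects.
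\end{proof}

For $v\in V$ let $\|v\|$ be the least $t\geq 0$ such that $v$ is in the span of the classes of objects of length at most $t$. Then
\[
\|u+v\|\leq\max\{\|u\|,\|v\|\}.
\]
We have $\|[a]\|\leq\ell(a)$ for every object $a$, with equality if $a$ is thin.

\begin{defin}
A \emph{shortcut} for objects $a,b$ is a vector $v\in V$ such that
\begin{align*}
\|v\|+\|v+[a]+[b]\|&<\ell(a)+\ell(b),\\
\|v+[a]\|+\|v+[b]\|&<\ell(a)+\ell(b).
\end{align*}
\end{defin}

One should picture $a$ and $b$ as the diagonals of a quadrilateral, and the four vectors as its sides. The next lemma is the classical four-point inequality for ultrametrics.

\begin{lem}\label{lem:four}
Two thin objects have no shortcut.
\end{lem}

\begin{proof}
Suppose that $v$ is a shortcut for thin objects $a,b$. Put $\alpha=[a]$ and $\beta=[b]$, so that $\ell(a)+\ell(b)=\|\alpha\|+\|\beta\|$. Each of $v$, $v+\alpha$, $v+\beta$, $v+\alpha+\beta$ is a shortcut, so we may assume that $v$ has the largest norm of the four. Since $\alpha=v+(v+\alpha)$, we have $\|\alpha\|\leq\|v\|$, and likewise $\|\beta\|\leq\|v\|$. The first inequality now gives
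\[
\|v+\alpha+\beta\|<\min\{\|\alpha\|,\|\beta\|\}.
\]
Since $\alpha=(v+\alpha+\beta)+(v+\beta)$, it follows that $\|v+\beta\|\geq\|\alpha\|$. Likewise $\|v+\alpha\|\geq\|\beta\|$. This contradicts the second inequality.
\end{proof}

\subsection{Filling systems}\label{sub:walls}
From now on $M$ is a compact oriented surface with boundary, a handlebody, or a doubled handlebody. It is connected, and $F=\pi_1(M)$ is free of rank $n\geq2$. A \emph{wall} is a properly embedded arc, disc or sphere, respectively. We let $F$ act by deck transformations on the universal cover $\wt M$, and we put
\[
V=H_{\dim M-1}(\wt M,\partial\wt M).
\]
Walls are compact and simply connected, so each lift of a wall has a class in $V$. A nontrivial element of $F$ has infinite order, and hence preserves no nonempty compact subset of $\wt M$.

\begin{lem}\label{lem:fill}
Let $S$ be a finite set of disjoint walls in $M$ whose lifts span $V$. Then $S$ cuts $M$ into simply connected pieces.
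\end{lem}

\begin{proof}
By van Kampen's theorem, the pieces are $\pi_1$--injective. If one of them is not simply connected, there is therefore a loop in the interior of $M$ that misses $S$ and represents some $\gamma\neq1$ in $F$. Its lifts concatenate to a proper $\gamma$--periodic line $\lambda$ in $\wt M$. The mod $2$ intersection number with $\lambda$ is a linear function on $V$. It vanishes on the lifts of the walls in $S$, and hence on all of $V$.

Now take $n$ standard walls cutting $M$ into one simply connected piece. Their lifts are dual to a Cayley tree of $F$, in which $\lambda$ runs from one end of the axis of $\gamma$ to the other. So $\lambda$ crosses the wall dual to any edge of the axis an odd number of times, a contradiction.
\end{proof}

For surfaces and handlebodies, $G$ will be the group of all lifts to $\wt M$ of homeomorphisms representing elements of $H$. For each $h\in H$ fix $g_h\in G$ lying over $h$, with $g_1=\mathrm{id}$. If $g\in G$ lies over $h'$, then $g_hg$ is isotopic to $g_{hh'}$ followed by a deck transformation. Consequently, if $m$ is an $F$--invariant function on isotopy classes of arcs or curves, then
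\begin{equation}\label{eq:average}
\ell(a)=\sum_{h\in H}m(g_ha)
\end{equation}
is $G$--invariant. If $m\geq0$ and only finitely many $F$--orbits satisfy any given bound on $m$, then $\ell$ is a length, because $\ell\geq m$.

\begin{rem}
Some statements in \cite{HOP} allow $M$ to be disconnected. These follow from the connected case: choose one component in each $H$--orbit, find a system invariant under its stabiliser, and take all the $H$--translates.
\end{rem}

\section{Fixed filling clique in the arc graph}\label{sec:arcs}

We replace the punctures by boundary circles, which homeomorphisms may permute and isotopies may rotate. This changes neither the mapping class group nor the arc graph. The vertices of the latter are the homotopy classes of essential simple arcs, and edges record disjointness.

\begin{thm}\label{thm:arcs}
Let $X$ be a compact connected oriented surface with $\partial X\neq\emptyset$ and $\chi(X)<0$. Every finite subgroup $H$ of $\Map(X)$ fixes a filling clique in the arc graph.
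\end{thm}

\subsection{Arc surgery}
Choose any hyperbolic metric on $X$ with geodesic boundary. Then $\wt X$ is a convex subset of $\HH^2$, and $G$ permutes its boundary lines. Two distinct boundary lines $x,y$ have a common perpendicular segment $xy$, of length $d(x,y)$. These segments are our objects, and $g\in G$ sends the object $xy$ to $(gx)(gy)$. The boundary map embeds $V$ in $H_0(\partial\wt X)$, and then $[xy]=x+y$. These classes span $V$. As in \eqref{eq:average}, put
\[
\ell(xy)=\sum_{h\in H}d(g_hx,g_hy).
\]
Since $X$ is compact, only finitely many $F$--orbits of objects satisfy any given bound on $d$. So $\ell$ is a length.

\begin{lem}\label{lem:arcs}
Distinct objects that meet have a shortcut.
\end{lem}

\begin{proof}
Let the objects be $xz$ and $yw$. Distinct perpendiculars to one line are disjoint, so $x,y,z,w$ are distinct and the two segments cross transversely, exactly once. The mod $2$ intersection number of a path from $x$ to $z$ and a path from $y$ to $w$ depends only on the four lines, and is preserved by homeomorphisms. Hence for every $g\in G$ the perpendiculars $(gx)(gz)$ and $(gy)(gw)$ cross as well. Cutting them at the crossing point, and regluing in either way, gives two paths with corners. Therefore
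\begin{align*}
d(gx,gy)+d(gz,gw)&<d(gx,gz)+d(gy,gw),\\
d(gy,gz)+d(gx,gw)&<d(gx,gz)+d(gy,gw).
\end{align*}
Summing over $g=g_h$ shows that $\ell(xy)+\ell(zw)$ and $\ell(yz)+\ell(xw)$ are both less than $\ell(xz)+\ell(yw)$. Thus $v=x+y$ is a shortcut.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:arcs}]
By Lemmas~\ref{lem:four} and~\ref{lem:arcs}, the thin segments are pairwise disjoint. They are permuted freely by $F$, so they project to disjoint simple arcs in $X$. These arcs are essential and pairwise non-homotopic, and hence finite in number. By Lemma~\ref{lem:span}, $H$ permutes their homotopy classes and their lifts span $V$. By Lemma~\ref{lem:fill} they fill.
\end{proof}

\subsection{Fixed hyperbolic metric}
The following gluing is the one used in \cite{HOP}.

\begin{proof}[Proof of Theorem~\ref{thm:surface}]
The arcs from Theorem~\ref{thm:arcs} cut the punctured surface into ideal polygons, each with at least three sides. By the Alexander method \cite[Sec~2.3]{FM}, $H$ acts on this decomposition by combinatorial automorphisms, and these determine the mapping classes. Make each polygon a regular ideal hyperbolic polygon. Glue the sides so that the feet of the perpendiculars from the centres match. The horocyclic segments between consecutive feet close up around each puncture, so the metric is complete. Every combinatorial automorphism is induced by a unique isometry, which gives the required action.
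\end{proof}

\section{Fixed simple clique in the disc graph}\label{sec:discs}

The vertices of the disc graph of a handlebody $U$ are the homotopy classes of essential simple closed curves in $\partial U$ that bound discs in $U$. Edges again record disjointness.

\begin{thm}\label{thm:discs}
Let $U$ be a handlebody of genus $\geq2$. Every finite subgroup $H$ of $\Map(U)$ fixes a simple clique in the disc graph.
\end{thm}

\subsection{Curves in the planar cover}
The surface $\Omega=\partial\wt U$ is a connected regular cover of $\partial U$ with deck group $F$. Since $\wt U$ is contractible, the boundary map identifies $V$ with $H_1(\Omega)$. Every compact subset of $\Omega$ lies on the boundary of a ball, made of finitely many fundamental domains in $\wt U$. Hence transverse closed curves in $\Omega$ meet in an even number of points.

Choose any hyperbolic metric on $\partial U$ and lift it to $\Omega$. Our objects are the simple closed geodesics in $\Omega$. Every essential simple closed curve in $\Omega$ is homotopic to a unique object, so the objects span $V$ and $G$ acts on them. Write $|c|$ for the length of the geodesic homotopic to a closed curve $c$, with $|c|=0$ if $c$ is contractible. Put
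\[
\ell(a)=\sum_{h\in H}|g_ha|.
\]
The surface $\partial U$ has only finitely many closed geodesics below any given length, so $\ell$ is a length by the discussion of \eqref{eq:average}.

\subsection{Disc surgery}
Let $a,b$ be distinct objects that meet, and regard $\Theta=a\cup b$ as a graph with vertex set $a\cap b$. We need the standard fact that the pattern in which $a$ and $b$ cross does not depend on the metric.

\begin{lem}\label{lem:straight}
For $g\in G$, the restriction of $g$ to $\Theta$ is homotopic to a map $f_g\colon\Theta\to\Omega$ sending $a$ and $b$ homeomorphically onto the geodesics homotopic to $g(a)$ and $g(b)$.
\end{lem}

\begin{proof}
Lift $g|_\Omega$ to a homeomorphism $\hat g$ of $\HH^2$. It covers a homeomorphism of the closed surface $\partial U$, so it extends to the circle at infinity. For each line $\lambda$ lifting $a$ or $b$, let $\lambda^*$ be the geodesic with the same ends as $\hat g(\lambda)$. Whether two lines cross is determined by the cyclic order of their ends. The lifts crossing a given $\lambda$ all cover one simple curve, so they are pairwise disjoint, and their order along $\lambda$ is also determined by their ends. Hence the assignment $\lambda\cap\mu\mapsto\lambda^*\cap\mu^*$ extends, linearly on edges, to a map sending each $\lambda$ homeomorphically onto $\lambda^*$. This map is equivariant in the same way as $\hat g$. It therefore descends to $\Theta$, and so does the straight line homotopy joining it to $\hat g$.
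\end{proof}

\begin{lem}\label{lem:discs}
Distinct objects that meet have a shortcut.
\end{lem}

\begin{proof}
Give each edge $e$ of $\Theta$ the weight
\[
w(e)=\sum_{h\in H}\mathrm{length}\,f_{g_h}(e),
\]
where $f_{\mathrm{id}}$ is the inclusion, and extend $w$ additively to sets of edges. Then $w(a)=\ell(a)$ and $w(b)=\ell(b)$. An embedded circuit $c$ in $\Theta$ other than $a$ and $b$ has a corner. It is contractible or homotopic to an object, so
\begin{equation}\label{eq:circuit}
\|[c]\|\leq\sum_{h\in H}|g_hc|<w(c).
\end{equation}
Here each $|g_hc|$ is at most the length of $f_{g_h}(c)$, and the corner makes this strict for $h=1$.

The curves $a$ and $b$ have at least two common points. Choose two. They divide $a$ into arcs $a_1,a_2$ and $b$ into arcs $b_1,b_2$. The mod $2$ cycle $z_{ij}=a_i+b_j$ is a union of edge-disjoint embedded circuits, none of which is $a$ or $b$. By \eqref{eq:circuit},
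\[
\|[z_{ij}]\|<w(a_i)+w(b_j).
\]
So $\|[z_{11}]\|+\|[z_{22}]\|$ and $\|[z_{21}]\|+\|[z_{12}]\|$ are both less than $\ell(a)+\ell(b)$. Since $z_{21}=z_{11}+a$, $z_{12}=z_{11}+b$ and $z_{22}=z_{11}+a+b$, the class $[z_{11}]$ is a shortcut.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:discs}]
By Lemmas~\ref{lem:four} and~\ref{lem:discs}, the thin curves are pairwise disjoint. They are permuted freely by $F$, so they project to disjoint simple closed geodesics in $\partial U$. There are finitely many of these, and $H$ permutes their homotopy classes by Lemma~\ref{lem:span}. Each lifts to a closed curve in $\wt U$, so it is contractible in $U$. By Dehn's lemma and an innermost circle argument, they bound disjoint discs. The lifts of these discs span $V$ by Lemma~\ref{lem:span}, so the clique is simple by Lemma~\ref{lem:fill}.
\end{proof}

\section{Fixed simple clique in the sphere graph}\label{sec:spheres}

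Let $W$ be the doubled handlebody of rank $n\geq2$, that is, the connected sum of $n$ copies of $S^1\times S^2$. The vertices of its sphere graph are the isotopy classes of embedded spheres that do not bound balls, and edges record disjointness. The action of $\Map(W)$ on this graph factors through the surjection onto $\Out(F)$ \cite{Lau}.

\begin{thm}\label{thm:spheres}
Every finite subgroup $H$ of $\Out(F)$, and hence every finite subgroup of $\Map(W)$, fixes a simple clique in the sphere graph.
\end{thm}

\subsection{Spheres and cuts}
Let $T$ be the Cayley tree of $F$ for some basis. Its space of ends $E$ is also the space of ends of $\wt W$. In this section $G$ is the preimage of $H$ in $\mathrm{Aut}(F)$. It acts on $E$ by homeomorphisms, and contains $F$ as a normal subgroup of finite index.

A \emph{cut} is an unordered partition $\{A,A^c\}$ of $E$ into two nonempty clopen sets, called its \emph{sides}. By Poincar\'e duality, $V=H_2(\wt W)=H^1_c(\wt W)$ is the group of clopen subsets of $E$ under symmetric difference, modulo $\{\emptyset,E\}$. So the cuts are the nonzero elements of $V$, and we take them as our objects. The class of an essential sphere in $\wt W$ is the cut given by its two complementary components. Cuts $\{A,A^c\}$ and $\{B,B^c\}$ \emph{cross} if all four \emph{corners} $A\cap B$, $A\cap B^c$, $A^c\cap B$, $A^c\cap B^c$ are nonempty.

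We use the following standard description of the sphere graph.

\begin{thm}[\cite{Lau,Gad,GP}]\label{thm:dictionary}
Assign to an essential sphere in $W$ the set of cuts defined by its lifts. This gives an $\Out(F)$--equivariant bijection between the vertices of the sphere graph and the $F$--orbits of cuts that contain no crossing pair. Finitely many vertices have pairwise disjoint representatives if and only if no two of their cuts cross.
\end{thm}

Here injectivity is Laudenbach's theorem that homotopic spheres are isotopic, since the cut of a sphere determines its class in $\pi_2(W)=H_2(\wt W;\Z)$ up to sign. Surjectivity and the criterion for two vertices are \cite[Thms~1.1--1.3 and~1.5]{Gad}. The passage from pairs to finite sets is \cite[Thm~3.3]{GP}; see also \cite[Lem~3]{AS}.

\subsection{Crossing numbers}
For a cut $a$ and a set of cuts $\cC$, let $i(a,\cC)$ be the number of elements of $\cC$ that cross $a$. Each edge of $T$ defines a cut, and distinct edges define distinct cuts. Let $\cD_0$ be the set of these \emph{edge cuts}. It consists of $n$ orbits under $F$. It spans $V$, since every clopen set is a finite disjoint union of sides of edge cuts.

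\begin{lem}\label{lem:finite}
\begin{enumerate}[(i)]
\item If $\cC$ is a union of finitely many $F$--orbits, then $i(a,\cC)$ is finite for every cut $a$.
\item For each $k$, the cuts $a$ with $i(a,\cD_0)\leq k$ form finitely many $F$--orbits.
\end{enumerate}
\end{lem}

\begin{proof}
Say that a nonempty finite subtree $K\subset T$ \emph{supports} $a$ if each component of $T-K$ has all its ends in one side of $a$. By compactness of $E$, every cut has a support.

(i) Suppose that $a$ and $c$ have disjoint supports $K$ and $L$. Every end belongs to the component of $T-K$ containing $L$, or to the component of $T-L$ containing $K$. So a side of $a$ and a side of $c$ cover $E$, and the cuts do not cross. Since only finitely many $F$--translates of $L$ meet $K$, only finitely many $F$--translates of $c$ cross $a$.

(ii) Let $K$ be a minimal support of $a$. If the cut of an edge $e\subset K$ did not cross $a$, then all the ends on one side of $e$ would lie in one side of $a$. Deleting $e$, and the part of $K$ on that side, would leave a smaller support. Hence $K$ has at most $k$ edges. There are finitely many such subtrees modulo $F$, and each supports finitely many cuts.
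\end{proof}

The next lemma is from \cite[Lems~3.1 and~3.2]{Kro}. We include its proof.

\begin{lem}\label{lem:corners}
Suppose that $a=\{A,A^c\}$ and $b=\{B,B^c\}$ cross. Let $c$ and $c'$ be the cuts with sides $A\cap B$ and $A^c\cap B^c$. If $\cC$ is a union of finitely many $F$--orbits of cuts, then
\[
i(c,\cC)+i(c',\cC)\leq i(a,\cC)+i(b,\cC),
\]
and the inequality is strict if $a\in\cC$.
\end{lem}

\begin{proof}
We compare the contributions of a cut $y=\{Y,Y^c\}$ to the two sums. If $y$ crosses both $c$ and $c'$, then each of $Y,Y^c$ meets both $A\cap B$ and $A^c\cap B^c$. So $y$ crosses both $a$ and $b$.

Suppose that $y$ crosses only one of them, say $c$. Then each of $Y,Y^c$ meets both $A\cap B$ and $A^c\cup B^c$. One of them, say $Y$, meets the nonempty set $A^c\cap B^c$. Thus $y$ crosses $a$ if $Y^c$ meets $A^c$, and crosses $b$ if $Y^c$ meets $B^c$.

Finally, $y=a$ crosses $b$, but neither $c$ nor $c'$.
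\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:spheres}]
The set $\cD=G\cD_0$ consists of finitely many $F$--orbits. Let $k$ be the maximum of $i(a,\cD)$ over $a\in\cD_0$, and let $\cC$ be the set of all cuts $a$ with $i(a,\cD)\leq k$. Then $\cC$ is $G$--invariant, and by Lemma~\ref{lem:finite}(ii) it also consists of finitely many $F$--orbits. Choose an integer $N$ with $N>i(a,\cC)$ for all $a\in\cD_0$, and put
\[
\ell(a)=N\,i(a,\cD)+i(a,\cC).
\]
This is $G$--invariant and integer valued, so it is a length. Edge cuts have length less than $N(k+1)$ and span $V$, while cuts outside $\cC$ have length at least $N(k+1)$. Hence all thin cuts lie in $\cC$.

Suppose that thin cuts $a=\{A,A^c\}$ and $b=\{B,B^c\}$ cross, and let $v$ be the cut with side $A\cap B$. Then $v+a$, $v+b$ and $v+a+b$ have sides $A\cap B^c$, $A^c\cap B$ and $A^c\cap B^c$, respectively. Apply Lemma~\ref{lem:corners} to $\cD$ and to $\cC$, and then again with $B$ and $B^c$ exchanged. Since $a\in\cC$, we find that $\ell(v)+\ell(v+a+b)$ and $\ell(v+a)+\ell(v+b)$ are both less than $\ell(a)+\ell(b)$. So $v$ is a shortcut, contrary to Lemma~\ref{lem:four}.

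The thin cuts therefore form finitely many $F$--orbits and do not cross. By Theorem~\ref{thm:dictionary} they are the classes of the lifts of a system of disjoint spheres in $W$. By Lemma~\ref{lem:span} this is a clique fixed by $H$ whose lifts span $V$, and by Lemma~\ref{lem:fill} it is simple.
\end{proof}

This completes the proof of Metatheorem~\ref{met}.

\subsection{Fixed graph}
As in \cite{HOP}, the graph in Theorem~\ref{thm:graph} is dual to the sphere system.

\begin{proof}[Proof of Theorem~\ref{thm:graph}]
Let $T'$ be the tree dual to the lifts of the spheres just constructed. The complementary pieces in $W$ are simply connected, so $F$ acts freely on $T'$, with finite quotient. The spheres are essential and pairwise non-isotopic, so every vertex of $T'$ has valence at least $3$. Hence the oriented edges of $T'$ correspond bijectively to the sides of the thin cuts, and $T'$ is determined by the inclusions among these sides. The action of $F$ on $T'$ thus extends to $G$, and $H=G/F$ acts on the graph $T'/F$ as required.
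\end{proof}

\end{document}
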